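# Six functors for pro-étale sheaves on diamonds: the optimal class of coefficient rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mann constructed a six-functor formalism for pro-étale sheaves on small v-stacks with coefficients in a nuclear $\mathbb Z_\ell$-algebra. We determine exactly which $\omega_1$-solid $\mathbb Z_\ell$-algebras admit such a formalism: those satisfying the Künneth formula for one profinite set. New examples are Iwasawa algebras, noetherian deformation rings, and all complete Tate rings over $\mathbb Z_\ell$, such as $\mathbb F_\ell((T))$. A metrizable profinite local algebra qualifies if and only if it is noetherian. Our sheaf categories are maximal and satisfy Poincaré duality.

## 1. Introduction

Fix primes $\ell\ne p$ and put $R=\mathbb Z_\ell$. All functors are derived, and $\otimes$ is the solid tensor product over $R$. We use the set-theoretic conventions of [S] and [M].

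Let $\mathrm{Sol}$ be the category of $\omega_1$-solid $R$-modules, that is, the localizing subcategory of $D_\blacksquare(R)$ generated by $\prod_{\mathbb N}R$. It is closed under countable limits and contains the nuclear $R$-modules. A *coefficient ring* is a commutative algebra $\Lambda$ in $\mathrm{Sol}$.

For a small v-stack $X$, let $\mathrm{Sol}(X)\subset D_\blacksquare(X,R)$ be Mann's category of $\omega_1$-solid sheaves. We write $\mathrm{Sol}(X,\Lambda)$ and $\mathrm{Sol}(\Lambda)$ for the categories of $\Lambda$-modules.

### Previous results

- Scholze [S] constructed six functors for étale sheaves with discrete torsion coefficients, and for adically complete sheaves [S, §26]. Gulotta–Hansen–Weinstein [GHW] extended the torsion theory to stacky maps.
- Fargues–Scholze [FS, Ch. VII] defined $D_\blacksquare(X,\Lambda)$ for every solid $R$-algebra. The proper projection formula fails there [FS, Warning VII.2.5]. For the different situation on schemes, see [RTW].
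- **Mann's main theorem** [M, Thms. 1.2, 1.3, 5.11] gives v-descent and six functors on full subcategories $\mathcal D_{\rm nuc}(X,\Lambda)\subset D_\blacksquare(X,\Lambda)$, provided $\Lambda$ is *nuclear over $\mathbb Z_\ell$*.
- Anschütz–Mann [AM] study nuclear sheaves over adic profinite algebras. Their sheaves are overconvergent, a condition which extension by zero does not preserve.

To my knowledge, Mann's is the most general existence theorem of this kind. Its hypothesis forces $\Lambda/\ell$ to be discrete, so it excludes $\mathbb Z_\ell[[T]]$ and $\mathbb F_\ell((T))$. Extension of scalars does not reach these rings, because it does not commute with proper pushforward. For example, $C(S,\mathbb F_\ell)\otimes_{\mathbb F_\ell}\mathbb F_\ell[[T]]\neq C(S,\mathbb F_\ell[[T]])$ for an infinite profinite set $S$.

### New results

From now on $S=\mathbb N\cup\{\infty\}$, and $q\colon X\times\underline S\to X$ is the projection.

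**Definition.** A coefficient ring $\Lambda$ is *Künneth* if the map of solid modules
$$C(S,\Lambda)\otimes_\Lambda C(S,\Lambda)\longrightarrow C(S\times S,\Lambda)$$
is an isomorphism. A sheaf $M\in\mathrm{Sol}(X,\Lambda)$ is *nuclear (over $\Lambda$)* if $q_*\Lambda\otimes_\Lambda M\to q_*q^*M$ is an isomorphism. These sheaves form a full subcategory $\mathrm{Nuc}(X,\Lambda)$.

Over a geometric point this is Clausen–Scholze nuclearity. Mann observed in [M, §1] that the projection formula forces it there.

A map is *fdcs* if it is locally compactifiable, representable in locally spatial diamonds, and locally of finite $\dim.\mathrm{trg}$. The larger class of *$\Lambda$-fine* maps is defined like Mann's $\ell$-fine maps, with $\Lambda$ in place of $\mathbb Z_\ell$; see §5.

**Theorem A.** *For a coefficient ring $\Lambda$ the following are equivalent.*

*(a) $\Lambda$ is Künneth.*

*(b) $X\mapsto\mathrm{Nuc}(X,\Lambda)$ is a hypercomplete v-sheaf of presentable symmetric monoidal full subcategories of $D_\blacksquare(X,\Lambda)$. It extends to a six-functor formalism with $f_!$ defined for all $\Lambda$-fine maps. For étale $j$, the functor $j_!$ is left adjoint to $j^*$. For proper fdcs $f$, the functor $f_!=f_*$ is the pushforward of v-sheaves.*

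*(c) There is some family of stable symmetric monoidal full subcategories $\mathcal D(X)\subset D_\blacksquare(X,\Lambda)$, preserved by pullback, on which every $q^*$ has a right adjoint satisfying base change and the projection formula.*

*Every family as in (c) satisfies $\mathcal D(X)\cap\mathrm{Sol}(X,\Lambda)\subset\mathrm{Nuc}(X,\Lambda)$.*

*If $\Lambda$ is a nuclear $\mathbb Z_\ell$-algebra, then $\Lambda$ is Künneth, $\mathrm{Nuc}(X,\Lambda)=\mathcal D_{\rm nuc}(X,\Lambda)$, every $\ell$-fine map is $\Lambda$-fine, and (b) recovers Mann's formalism.*

**Theorem B.**

1. *Künneth rings are closed under filtered colimits. An algebra over a Künneth ring which is nuclear as a module is Künneth.*
2. *Every complete noetherian adic ring and every complete Tate ring with a continuous map from $\mathbb Z_\ell$ is Künneth.*
3. *In the noetherian adic case, let $J=(\ell,t_1,\dots,t_r)$ be an ideal of definition. A derived $J$-complete sheaf of $\Lambda$-modules is nuclear if and only if its Koszul reduction modulo $(\ell,t_1,\dots,t_r)$ is étale.*
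4. *A metrizable profinite local $\mathbb Z_\ell$-algebra is Künneth if and only if it is noetherian.*

Part 2 is essentially known from the theory of nuclear modules ([A, §3], [AM, §2]); we include a proof. The existence of the formalism for these rings is new.

**Theorem C.** *Let $\Lambda$ be Künneth.*

1. *If $f$ is fdcs and $\ell$-cohomologically smooth, then $f^!\Lambda$ is invertible, its formation commutes with base change, and $f^!\Lambda\otimes_\Lambda f^*\simeq f^!$. If $f$ is also quasicompact, compactifiable and of finite $\dim.\mathrm{trg}$, then $f^!\Lambda\simeq f^!\mathbb Z_\ell\otimes\Lambda$.*
2. *A map $f\colon Y\to X$ is $\Lambda$-fine if there is a surjective, fdcs, $\ell$-cohomologically smooth map $g\colon Z\to Y$ with $fg$ fdcs.*
3. *Over $\overline{\mathbb F}_p$, the map $*/G\to *$ is $\Lambda$-fine for every locally profinite group $G$ of locally finite $\ell$-cohomological dimension.*

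Parts 2 and 3 cover both sources of stacky $\ell$-fine maps in [M]. When $\Lambda$ is not nuclear over $\mathbb Z_\ell$, I do not prove that every $\ell$-fine map is $\Lambda$-fine.

**Method.** Mann proves the projection formula by reducing complete sheaves modulo $\ell$. A general Künneth ring has no ideal of definition, so we need a different argument. The category $\mathrm{Sol}(X)$ has generators that are modules over $A=\prod_{\mathbb N}R$, and $A$ is a *separable* algebra for the solid tensor product. This gives a restricted projection formula valid for all $\omega_1$-solid sheaves (Proposition 4.2), from which the theorem follows.

## 2. Solid sheaves

Call a spatial diamond *bounded* if it has finite cohomological dimension for étale $\mathbb F_\ell$-sheaves. Strictly totally disconnected ("s.t.d.") spaces are bounded.

A *tower* over $X$ is a sequence $\dots\to U_1\to U_0$ of quasicompact separated étale $X$-spaces. Let $\mathrm{Cons}(X)$ be the thick subcategory generated by the $\mathbb F_\ell[U]$, with $U\to X$ quasicompact separated étale.

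We use the following known facts.

**(F1)** [M, 2.5–2.7, 3.14, 3.15, 6.7] The categories $\mathrm{Sol}(X)$ form a hypercomplete v-sheaf of presentably symmetric monoidal categories. They are closed in $D(X_v,R)$ under colimits, countable limits and truncations, and pullbacks preserve these. Filtered colimits and countable products are $t$-exact, and $\otimes$ is right $t$-exact. The constant sheaf functor $\mathrm{Sol}\to\mathrm{Sol}(X)$ is symmetric monoidal and preserves colimits and countable limits. It is an equivalence for a geometric point $X=\operatorname{Spa}C$.

**(F2)** [M, 2.5] Let $X$ be bounded. Then $\mathrm{Sol}(X)$ is compactly generated by the objects
$$R_\blacksquare[U]=\lim R[U_n]=\lim(\mathbb Z/\ell^n)[U_n]$$
for towers $U=(U_n)$. Compact objects are closed under $\otimes$. Each compact $K$ is a sequential limit of objects $K_n\in\mathrm{Cons}(X)$, with $\mathrm{Hom}(K,C)=\operatorname{colim}\mathrm{Hom}(K_n,C)$ for $C\in\mathrm{Cons}(X)$. The category of étale $\ell$-power torsion complexes has $\mathrm{Cons}(X)$ as its compact objects.

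**(F3)** [FS, VII.1.3, VII.1.6, VII.2.3] On a spatial diamond, the finitely presented solid sheaves are the cofiltered limits of constructible torsion sheaves, and such limits have no higher derived functors. They form an abelian subcategory closed under extensions. For solid $F,G$ in degree $0$, the complex $F\otimes G$ lies in homological degrees $0,1$. For finitely presented $F=\lim F_i$ and $G=\lim G_j$, one has $F\otimes G=\lim F_i\otimes G_j$.

**(F4)** [M, 2.6, 4.5–4.7] For qcqs $f$, the v-pushforward $f_*$ preserves $\omega_1$-solid sheaves and commutes with base change. It preserves colimits if source and target are bounded. A spatial diamond which is fdcs over a bounded one is bounded.

**(F5)** [M, 5.2] For étale $j$, the functor $j^*$ on $\mathrm{Sol}(-)$ has a left adjoint $j_!$ satisfying base change and the projection formula.

**(F6)** [GHW, §3], [S, §18] A qcqs diamond is *prespatial* if it has a spatial subdiamond with the same rank-one points. Let $\mathcal P$ be the class of proper maps of finite $\dim.\mathrm{trg}$ that are representable in prespatial diamonds. Maps in $\mathcal P$ have finite cohomological dimension for étale $\mathbb F_\ell$-sheaves. Over an affinoid perfectoid base, canonical compactification $U\mapsto\overline U$ preserves limits, surjections and affinoid perfectoid spaces.

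The functors $f^*,f_*,j_!$ pass to $\Lambda$-modules, compatibly with forgetting the module structure.

Call an exact functor *bicontinuous* if it preserves colimits and countable limits.

**Lemma 2.1.** *Let $X$ be bounded, and let $F,G$ be bicontinuous functors from $\mathrm{Sol}(X)$ to a presentable stable category. Natural transformations $F\to G$ are equivalent to natural transformations between their restrictions to $\mathrm{Cons}(X)$. A transformation that is invertible on $\mathrm{Cons}(X)$ is invertible.*

*Proof.* The functor $F$ is left Kan extended from compact objects. By (F2), the restriction of $G$ to compact objects is right Kan extended from $\mathrm{Cons}(X)$. This gives the first claim. The second holds because $\mathrm{Cons}(X)$ generates $\mathrm{Sol}(X)$ under countable limits and colimits. ∎

**Lemma 2.2.** *If $X$ is bounded and $K\in\mathrm{Sol}(X)$ is compact, then $K\otimes-$ is bicontinuous. For any quasicompact open immersion $j$ of small v-stacks, $j_!$ is bicontinuous.*

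*Proof.* We may take $K=R_\blacksquare[U]$. We must show that $K\otimes\prod_iM_i\to\prod_i(K\otimes M_i)$ is invertible for countable families. Both sides have bounded amplitude as functors of $(M_i)$, so we may assume that each $M_i$ lies in degree $0$.

Write $M_i$ as a filtered colimit of compact objects and apply $\pi_0$. This presents $M_i$ as a colimit, over a filtered category $J_i$, of finitely presented sheaves in $\mathrm{Sol}(X)$. In a compactly generated stable category, products distribute over filtered colimits:
$$\textstyle\prod_i\operatorname{colim}_{J_i}=\operatorname{colim}_{\prod_iJ_i}\prod_i .$$
So we may assume that each $M_i$ is finitely presented. Then $\prod M_i$ is finitely presented too, and (F3) identifies both sides with the same limit.

For the last claim, write $j_!=j_!R\otimes j_*(-)$ and check after pullback to s.t.d. spaces. ∎

The next statement is used in the proof of [M, 5.6]. We give an argument because the source need not be spatial.

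**Lemma 2.3.** *For $f\colon Y\to X$ in $\mathcal P$, the functor $f_*\colon\mathrm{Sol}(Y)\to\mathrm{Sol}(X)$ is bicontinuous.*

*Proof.* By base change it suffices to show that $\Gamma(Y,-)$ preserves colimits when $X$ is s.t.d. Choose a spatial $Y^\circ\subset Y$ with the same rank-one points, so that $Y=\overline{Y^\circ}$. Pushforward along $Y^\circ\to Y$ is exact on étale sheaves, since over an s.t.d. space this map becomes a map of s.t.d. spaces. Hence $Y^\circ$ is bounded by (F6).

For $M\in\mathrm{Sol}(Y)$, the rule $U\mapsto\Gamma(\overline U,M)$ on quasicompact separated quasi-pro-étale $U\to Y^\circ$ defines a hypersheaf $\rho M$, by (F6). It satisfies $\Gamma(Y^\circ,\rho M)=\Gamma(Y,M)$.

If $U$ is s.t.d., then $\overline U$ is affinoid perfectoid and bounded by (F4). So $\rho$ preserves colimits. Moreover, $(\rho M)|_U$ is a bicontinuous functor of $M|_{\overline U}$. This functor sends $\mathrm{Cons}(\overline U)$ to étale complexes, because étale cohomology turns cofiltered limits of affinoids into colimits. Hence $(\rho M)|_U$ is $\omega_1$-solid by (F2), and $\rho M\in\mathrm{Sol}(Y^\circ)$ by descent.

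Finally, $\Gamma(Y^\circ,-)$ preserves colimits on $\mathrm{Sol}(Y^\circ)$. ∎

## 3. Nuclear sheaves

Put $A=\prod_{\mathbb N}R$, with coordinatewise multiplication, and define
$$cM=\underline{\mathrm{Hom}}_R(A,M).$$
This is an $A$-module through the first variable.

We have $R_\blacksquare[S]=R\cdot[\infty]\oplus A$, so $q_*q^*=\mathrm{id}\oplus c$. By (F4), $c$ is bicontinuous and commutes with pullback.

For a sheaf $N$, let $N_{(n)}$ denote $N$ with $A$ acting through the $n$-th coordinate. Writing $S$ as a limit of finite sets gives an isomorphism of $A$-modules
$$\bigoplus_nN_{(n)}\xrightarrow{\ \sim\ }cN\qquad(N\text{ constructible}).\tag{1}$$
By (1) and Lemma 2.1, $c$ also commutes with the constant sheaf functor.

Put $I=c\Lambda\in\mathrm{Sol}(\Lambda)$. Evaluation $A\otimes I\to\Lambda$ induces an $A\otimes\Lambda$-linear map
$$\nu_M\colon I\otimes_\Lambda M\longrightarrow cM .$$
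Then $M$ is nuclear if and only if $\nu_M$ is invertible. The ring $\Lambda$ is Künneth if and only if $I$ is nuclear.

The functor $\operatorname{cofib}(\nu)$ preserves colimits and commutes with pullback. So, for any $\Lambda$, its kernel $\mathrm{Nuc}(X,\Lambda)$ is presentable, closed under colimits and pullback, and satisfies hypercomplete v-descent. It contains every dualizable object, in particular every $\Lambda$-local system of finite rank.

The functor $c$ and the map $\nu$ make sense in any presentable $\mathrm{Sol}(\Lambda)$-module category, with $c$ right adjoint to $A\otimes-$. The next lemma is the trace-class argument of Clausen–Scholze [CS, Lecture VIII].

**Lemma 3.1.** *Let $G\colon\mathcal C\to\mathcal D$ be the right adjoint of a $\mathrm{Sol}(\Lambda)$-linear functor between presentable $\mathrm{Sol}(\Lambda)$-module categories. Assume that $G$ preserves colimits and $\mathcal D$ is compactly generated.*

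*(a) For nuclear $H\in\mathrm{Sol}(\Lambda)$, the natural map $\theta_H\colon H\otimes_\Lambda GM\to G(H\otimes_\Lambda M)$ is invertible.*

*(b) If $\Lambda$ is Künneth, then $\nu_{GM}$ is isomorphic to $G(\nu_M)$.*

*Proof.* In this proof tensor products and duals are over $\Lambda$.

(a) The map $H\otimes K^\vee\to\underline{\mathrm{Hom}}(K,H)$ is invertible for the compact generator $K=A\otimes_R\Lambda$, hence for all compact $K$. Write $H=\operatorname{colim}K_i$ as a filtered colimit of compact objects. The unit is compact. So for each $i$ there is $j$ such that the transition map $u\colon K_i\to K_j$ is induced by some $\eta\colon\Lambda\to K_j\otimes K_i^\vee$. Consider
$$d\colon G(K_i\otimes M)\xrightarrow{\eta}K_j\otimes K_i^\vee\otimes G(K_i\otimes M)\xrightarrow{\theta}K_j\otimes G(K_i^\vee\otimes K_i\otimes M)\xrightarrow{\rm ev}K_j\otimes GM.$$
Naturality and associativity of $\theta$ give $d\circ\theta_{K_i}\simeq u\otimes1$ and $\theta_{K_j}\circ d\simeq G(u\otimes1)$. Thus $\theta_H=\operatorname{colim}\theta_{K_i}$ is bijective on homotopy classes of maps from any compact object.

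(b) By adjunction $Gc=cG$, and under this identification $\nu_{GM}=G(\nu_M)\circ\theta_I$. Apply (a) to $H=I$. ∎

For $X$ bounded and $Q\in\mathrm{Sol}(X)$ compact, let
$$\mathsf H(Q,-)\colon\mathrm{Sol}(X,\Lambda)\to\mathrm{Sol}(\Lambda)$$
be the right adjoint of $V\mapsto V\otimes Q$. It preserves colimits because $A\otimes Q$ is compact. Lemma 3.1(b), together with base change, gives the following.

**Corollary 3.2.** *Let $\Lambda$ be Künneth.*

*(a) If $f\in\mathcal P$, or if $f$ is a map of bounded diamonds, then $f_*$ preserves nuclear sheaves.*

*(b) On a bounded diamond, $M$ is nuclear if and only if the $\Lambda$-module $\mathsf H(Q,M)$ is nuclear for all compact $Q$.*

## 4. The projection formula

We have $A\otimes A=\prod_{\mathbb N\times\mathbb N}R$, and multiplication is restriction to the diagonal. So $A$ is a direct factor of the ring $A\otimes A$. This has two consequences.

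- **(S1)** For $A$-modules $N,Q$, the object $N\otimes_AQ=(N\otimes Q)\otimes_{A\otimes A}A$ is naturally a retract of $N\otimes Q$.
- **(S2)** Every $A\otimes\Lambda$-module $H=\underline{\mathrm{Hom}}_A(A,H)$ is an $A\otimes\Lambda$-linear retract of $\underline{\mathrm{Hom}}_A(A\otimes A,H)=cH$.

A *test sheaf* on a bounded diamond is an $A$-module $Q=\prod_nR[U_n]$, where $(U_n)$ is a tower and $A$ acts coordinatewise. Pullbacks of test sheaves are test sheaves.

**Lemma 4.1.** *Test sheaves are compact and generate $\mathrm{Sol}(X)$. For a test sheaf $Q$, the functor $-\otimes_AQ$ is bicontinuous.*

*Proof.* Put $W_m=U_0\sqcup\dots\sqcup U_m$. Define $W_{m+1}\to W_m$ by the identity on $W_m$ and by $U_{m+1}\to U_m$. On $R[W_m]=\bigoplus_{n\le m}R[U_n]$ make the triangular change of coordinates
$$y_n=\sum_{k=n}^m\bigl(\text{image of }x_k\text{ in }R[U_n]\bigr).$$
The transition maps become projections. Hence $Q\simeq R_\blacksquare[W]$ is compact.

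The test sheaves generate because $R_\blacksquare[U]$ is the fibre of $1-\mathrm{shift}\colon Q\to Q$. The last claim follows from (S1) and Lemma 2.2. ∎

The following key statement involves no coefficient ring and no nuclearity hypothesis.

**Proposition 4.2.** *Let $X$ be s.t.d., let $Q$ be a test sheaf on $X$, and let $f\colon Y\to X$ lie in $\mathcal P$. For every $N\in\mathrm{Sol}(Y)$, the projection map*
$$f_*(cN)\otimes_AQ\longrightarrow f_*(cN\otimes_Af^*Q)\tag{2}$$
*is an isomorphism.*

*Proof.* Suppose first that $Y$ is spatial, hence bounded. Both sides of (2) are bicontinuous in $N$. By Lemma 2.1 we may take $N=\mathbb F_\ell[V]$. By (1) and the identity $R_{(n)}\otimes_AQ=R[U_n]$, the map (2) is then the direct sum of the maps
$$f_*N\otimes_{\mathbb F_\ell}\mathbb F_\ell[U_n]\longrightarrow f_*(N\otimes_{\mathbb F_\ell}f^*\mathbb F_\ell[U_n]).$$
These are isomorphisms by the projection formula for étale sheaves [S, 22.11].

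For general $Y$ we use a cover as in [M, 5.3]. Choose a quasi-pro-étale surjection $Z\to Y$ with $Z$ s.t.d. Since $f$ is proper, it extends to a surjection $\overline Z\to Y$. Let $h_\bullet\colon Y_\bullet\to Y$ be its Čech nerve, and put $f_n=fh_n$.

Each $Y_n$ is closed in the affinoid perfectoid space $\overline Z\times_X\dots\times_X\overline Z$. So $Y_n$ is spatial and $f_n\in\mathcal P$. By descent, $f_*=\operatorname{Tot}f_{\bullet*}h_\bullet^*$. The functor $-\otimes_AQ$ preserves totalizations, and $c$ commutes with pullback. Therefore (2) is the totalization of the corresponding maps for $(f_n,h_n^*N)$, which are isomorphisms by the first case. ∎

For the rest of this section, $\Lambda$ is Künneth. Call a sheaf on an s.t.d. space *elementary* if it has the form $H\otimes_AQ$, where $Q$ is a test sheaf and $H\in\mathrm{Sol}(A\otimes\Lambda)$ is nuclear over $\Lambda$.

**Proposition 4.3.** *Let $X$ be s.t.d.*

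*(a) For $M$ elementary, $f\colon Y\to X$ in $\mathcal P$, and $N\in\mathrm{Nuc}(Y,\Lambda)$, the map*
$$f_*N\otimes_\Lambda M\longrightarrow f_*(N\otimes_\Lambda f^*M)\tag{3}$$
*is an isomorphism.*

*(b) Elementary sheaves are nuclear and generate $\mathrm{Nuc}(X,\Lambda)$ under colimits.*

*Proof.* (a) By (S2), $H$ is a retract of $cH\simeq I\otimes_\Lambda H$, where $A$ acts through $I$. Hence
$$H\otimes_AQ\quad\text{is a retract of}\quad H\otimes_\Lambda(I\otimes_AQ).\tag{4}$$
By Lemmas 2.3 and 3.1(a), $f_*$ commutes with $H\otimes_\Lambda-$. So we may take $M=I\otimes_AQ$. Then (3) is the composite
$$(I\otimes_\Lambda f_*N)\otimes_AQ\longrightarrow f_*(I\otimes_\Lambda N)\otimes_AQ\longrightarrow f_*\bigl((I\otimes_\Lambda N)\otimes_Af^*Q\bigr),$$
since both maps are adjoint to the map induced by the counit $f^*f_*N\to N$.

The first arrow is invertible by Lemma 3.1(a), because $I$ is nuclear. Since $N$ is nuclear, $I\otimes_\Lambda N\simeq cN$ as $A$-modules. So the second arrow is the isomorphism (2).

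(b) Part (a) with $f=q$ and $N=\Lambda$ says that elementary sheaves are nuclear.

The allowed modules $H$ form a presentable stable category. So the localizing subcategory generated by elementary sheaves is generated by a set. It therefore suffices to show that a nuclear $M$ which is right orthogonal to all elementary sheaves is zero.

The functor $-\otimes_AQ\colon\mathrm{Sol}(A\otimes\Lambda)\to\mathrm{Sol}(X,\Lambda)$ has a right adjoint. Its value $H$ on $M$ has underlying $\Lambda$-module $\mathsf H(Q,M)$, which is nuclear by Corollary 3.2(b). Thus
$$\mathrm{Hom}_{A\otimes\Lambda}(H,H)=\mathrm{Hom}_\Lambda(H\otimes_AQ,M)=0,$$
and $H=0$. This holds for all test sheaves $Q$, so $M=0$ by Lemma 4.1. ∎

**Theorem 4.4.** *On arbitrary small v-stacks:*

*(a) The map (3) is invertible for $f\in\mathcal P$ and nuclear $M,N$.*

*(b) Nuclear sheaves are closed under $\otimes_\Lambda$.*

*(c) For étale $j\colon U\to X$, the functor $j_!$ preserves nuclear sheaves.*

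*Proof.* By base change we may assume that $X$ is s.t.d.

(a) Both sides of (3) preserve colimits in $M$. Apply Proposition 4.3.

(b) Let $M,M'$ be nuclear. Nuclearity of $M'$, followed by (a) for $f=q$ and $N=q^*M'$, gives
$$q_*\Lambda\otimes_\Lambda M'\otimes_\Lambda M\simeq q_*q^*M'\otimes_\Lambda M\simeq q_*q^*(M'\otimes_\Lambda M).$$

(c) Since $X$ is s.t.d., $j$ is a local isomorphism. Use the Čech nerve of an open cover of $U$, and write each open subset as a filtered union of quasicompact ones. This writes $j_!M$ as a colimit and reduces us to a quasicompact open immersion.

In that case $j_!M=j_!\Lambda\otimes_\Lambda j_*M$. The second factor is nuclear by Corollary 3.2(a). The first is the elementary sheaf $\Lambda_{(0)}\otimes_A\prod_nR[U]$. Now apply (b). ∎

## 5. Proof of Theorem A

### (a) implies (b)

By §3 and Theorem 4.4, $\mathrm{Nuc}(-,\Lambda)$ is a hypercomplete v-sheaf of presentably symmetric monoidal stable categories. It has two further properties.

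- **(C1)** For étale $j$, the functor $j^*$ has a left adjoint satisfying base change and the projection formula.
- **(C2)** For $f\in\mathcal P$, the right adjoint of $f^*$ is the v-pushforward. It preserves colimits and satisfies base change and the projection formula.

Given these, the construction in the proofs of [M, 5.6, 5.10, 5.11] is formal. Its hypotheses on classes of maps are verified there and do not involve coefficients. We check its hypotheses on the sheaf theory.

*Step 1.* We apply [M′, A.5.10] (also [HM, 3.3.3]) to quasicompact open immersions and $\mathcal P$. It gives a six-functor formalism with $(fj)_!=f_*j_!$, provided (C1), (C2) and one more condition hold.

That condition is the following. For $f\in\mathcal P$ and a quasicompact open immersion $j$ into its target, with base changes $f'$ and $j'$, the map $j_!f'_*N\to f_*j'_!N$ must be invertible.

It is invertible after applying $j^*$. By (C1) and (C2),
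$$f_*j'_!N\simeq f_*(j'_!N\otimes_\Lambda f^*j_!\Lambda)\simeq f_*j'_!N\otimes_\Lambda j_!\Lambda.$$
So both sides lie in the essential image of the fully faithful functor $j_!$, and the map is invertible.

*Step 2.* The extension results [M′, A.5.12, A.5.14, A.5.16] extend a formalism uniquely to disjoint unions in the source, along covers of the source satisfying $!$-descent, and by $*$-descent on the target. Applied to open covers as in [M, 5.6], they give a formalism for all fdcs maps, with the stated descriptions for étale and proper maps.

This step needs only presentability, v-descent, (C1) and $!$-descent for open covers. The last follows from v-descent, because $j^!=j^*$.

*Step 3.* Call an fdcs map $g\colon Z\to Y$ a *$\Lambda$-cover* if it has the following property. For every $Y'\to Y$ such that $Y'$ maps to an s.t.d. space, the Čech nerve $Z'_\bullet$ of the base change satisfies
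$$\mathrm{Nuc}(Y',\Lambda)\xrightarrow{\ \sim\ }\lim_{\Delta}\mathrm{Nuc}(Z'_\bullet,\Lambda),$$
where the functors are $!$-pullbacks. Call $f\colon Y\to X$ *$\Lambda$-fine* if $fg$ is fdcs for some $\Lambda$-cover $g$. These are [M, 5.7, 5.8] with $\Lambda$ in place of $\mathbb Z_\ell$.

As in [M, 5.10], it is formal that $\Lambda$-fine maps contain the fdcs maps, are étale local on source and target, and are stable under composition, base change and diagonals. As in [M, 5.11], apply [M′, A.5.14] to $\Lambda$-covers and then apply [M′, A.5.16]. The required $!$-descent holds by definition. This proves (b).

### The remaining implications, and maximality

Clearly (b) implies (c). Assume (c), and write $q_+$ for the right adjoint of $q^*$ on $\mathcal D$. For every $X'\to X$, base change gives
$$\Gamma(X',q_+N)=\Gamma(X'\times\underline S,N).$$
So the canonical map $q_+N\to q_*N$ is an isomorphism of v-sheaves.

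The projection formula now gives $q_*\Lambda\otimes_\Lambda M\simeq q_*q^*M$ for every $M\in\mathcal D(X)$. This proves maximality. Taking $X=\operatorname{Spa}C$ and $M=q_+\Lambda=C(S,\Lambda)$ proves (a).

### Comparison with Mann's theory

**Lemma 5.1.** *Let $\Lambda$ be Künneth, and let $\Lambda'$ be a $\Lambda$-algebra which is nuclear as a module. Then $\Lambda'$ is Künneth. A sheaf in $\mathrm{Sol}(X,\Lambda')$ is nuclear over $\Lambda'$ if and only if it is nuclear over $\Lambda$.*

*Proof.* We have $c\Lambda'=I\otimes_\Lambda\Lambda'$, so the maps $\nu_M$ for $\Lambda$ and for $\Lambda'$ agree. The module $I\otimes_\Lambda\Lambda'$ is nuclear by Theorem 4.4(b). ∎

Mann's category $\mathcal D_{\rm nuc}(X,\Lambda)$ consists of the $\Lambda$-modules in $\mathcal D_{\rm nuc}(X,R)$. By Lemma 5.1 it suffices to compare the categories for $\Lambda=R$, and we may take $X$ s.t.d.

There $\mathcal D_{\rm nuc}(X,R)$ is generated under colimits by the $\ell$-complete sheaves that are étale modulo $\ell$. It is closed under $\otimes$, and at a point it consists of the nuclear modules [M, 3.9, 3.10].

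Mann's projection formula for $q$ [M, 5.3] shows that $R$ is Künneth and that $\mathcal D_{\rm nuc}(X,R)\subset\mathrm{Nuc}(X,R)$.

For the converse, by Proposition 4.3(b) and (4) it suffices to treat $cR\otimes_AQ$. This sheaf is $\ell$-complete by Lemma 4.1. By (1), its reduction modulo $\ell$ is the étale sheaf $\bigoplus_n\mathbb F_\ell[U_n]$. So the categories agree.

The two constructions therefore agree on fdcs maps. The first paragraph of the proof of [M, 5.11] shows that every $R$-cover is a $\Lambda$-cover when $\Lambda$ is nuclear over $R$. Hence $\ell$-fine maps are $\Lambda$-fine. The formalisms agree on them by uniqueness of the extension. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

By Theorem A and [M, 3.20], nuclear sheaves over a finite field of characteristic $\ell$ are the étale sheaves. In particular, nuclear modules over such a field are the discrete ones.

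**Part 1.** The first claim holds because $c$ preserves colimits. The second is Lemma 5.1.

**Part 2.** Put $B=R[[T_1,\dots,T_r]]$ and $\mathfrak m=(\ell,T_1,\dots,T_r)$.

**Lemma 6.1.** *If $H\in\mathrm{Sol}(B)$ is $\mathfrak m$-complete and $H\otimes_B\mathbb F_\ell$ is discrete, then $H$ is nuclear over $B$.*

*Proof.* Fix $t\in\{\ell,T_1,\dots,T_r\}$. We first show that $M\otimes_BM'$ is $t$-complete when $M,M'$ are connective and $t$-complete. The argument is due to Clausen–Scholze; compare [M, 2.8].

The module $P=\prod_{\mathbb N}B$ is a compact projective generator. Completion at $t$ is right $t$-exact, so it commutes with geometric realizations of connective objects. It also commutes with $\omega_1$-filtered colimits. We may therefore assume
$$M=M'=\Bigl(\bigoplus_{\mathbb N}P\Bigr)^\wedge_t=\operatorname*{colim}_{\alpha_n\to\infty}\ \prod_nt^{\alpha_n}P .$$
Then
$$M\otimes_BM'=\operatorname*{colim}_{\alpha,\beta}\prod_{n,m}t^{\alpha_n+\beta_m}(P\otimes_BP).$$
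Any function $\gamma\colon\mathbb N^2\to\mathbb N$ tending to infinity dominates some $\alpha_n+\beta_m$: take $\alpha_n=\lfloor\frac12\min_m\gamma_{nm}\rfloor$, and similarly $\beta_m$. So this colimit is the completed direct sum of copies of $P\otimes_BP$, and it is $t$-complete.

Now $cB$ is $\mathfrak m$-complete and lies in degree $0$. The functor $cB\otimes_B-$ has bounded amplitude, by (F3) and the Koszul resolution of $B$ over $B\otimes B$. Completeness can be tested on homotopy groups. Truncating $H$, we conclude that $cB\otimes_BH$ is $\mathfrak m$-complete. The module $cH$ is $\mathfrak m$-complete as well.

So it suffices to check that $\nu_H\otimes_B\mathbb F_\ell$ is invertible. As $\mathbb F_\ell$ is a perfect $B$-module, this is the map $\nu$ for the discrete $\mathbb F_\ell$-module $H\otimes_B\mathbb F_\ell$, which is invertible. ∎

By (1) the lemma applies to $H=cB$. Hence $B$ is Künneth.

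Let $\Lambda$ be complete noetherian, with ideal of definition $J=(\ell,t_1,\dots,t_r)$. Send $T_i$ to $t_i$. Then $\Lambda=\lim\Lambda/J^n$ lies in $\mathrm{Sol}(B)$ and is $\mathfrak m$-complete. By Artin–Rees, the Koszul homology of the system $(J^n)_n$ is pro-zero. So $\Lambda\otimes_B\mathbb F_\ell$ is the Koszul complex of the underlying discrete ring, and is discrete. Lemmas 6.1 and 5.1 show that $\Lambda$ is Künneth.

Let $\Lambda$ be a complete Tate ring, with ring of definition $\Lambda_0$ and pseudo-uniformizer $\varpi\in\Lambda_0$. Take $r=1$ and send $T_1$ to $\varpi$. Each $\Lambda_0/\varpi^n$ is discrete and killed by a power of $\ell$, and $\varpi$ is a nonzerodivisor. So Lemma 6.1 applies to $\Lambda_0=\lim\Lambda_0/\varpi^n$. Thus the colimit $\Lambda=\Lambda_0[1/\varpi]$ is nuclear over $B$, and Lemma 5.1 applies.

**Part 3.** We may assume that $X$ is s.t.d. By Lemma 5.1 we may test nuclearity over $B$.

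If $M$ is nuclear, then $M\otimes_B\mathbb F_\ell$ is nuclear over $B$, hence over $\mathbb F_\ell$, hence étale.

Conversely, let $M$ be complete with étale reduction. It is a countable limit of étale torsion complexes, so it is $\omega_1$-solid. For compact $Q$, the module $\mathsf H(Q,M)$ is complete. Its reduction $\mathsf H(Q,M\otimes_B\mathbb F_\ell)$ is discrete, by Corollary 3.2(b) for $\mathbb F_\ell$. Lemma 6.1 and Corollary 3.2(b) show that $M$ is nuclear.

**Part 4.** Let $\Lambda$ have maximal ideal $\mathfrak n$ and finite residue field $k$. Then
$$\Lambda':=\Lambda/\overline{\ell\Lambda+\mathfrak n^2}=k\oplus V$$
is a square-zero extension, and $V$ is either finite or $\prod_{\mathbb N}k$.

If $V$ is finite, $\Lambda$ is a topological quotient of some $W(k)[[T_1,\dots,T_r]]$. So it is noetherian adic, and Künneth by Part 2.

Let $V=\prod_{\mathbb N}k$. Then $\Lambda$ is not noetherian. Suppose that it is Künneth. Lemma 3.1(a) for $G=c$ gives
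$$I\otimes_\Lambda ck\simeq c(I\otimes_\Lambda k).$$
So $I\otimes_\Lambda k$ is nuclear over $k$, hence discrete.

Put $E=ck=\bigoplus_ike_i$. Then $cV=\prod_{\mathbb N}E$. Consider
$$Z=\operatorname{coker}(E\otimes_k\Lambda'\to c\Lambda')=\operatorname{coker}\Bigl(E\otimes_kV\to\prod_{\mathbb N}E\Bigr).$$
The ring $\Lambda$ acts on $Z$ through $k$. The functor $c$ is $t$-exact on $\mathrm{Sol}$, because $A\otimes A$ is projective. So $I\to c\Lambda'\to Z$ is surjective. Hence $Z$ is a quotient of the discrete module $\pi_0(I\otimes_\Lambda k)$, and is itself discrete.

It follows that the map $V\to Z$ given by $(x_i)\mapsto(x_ie_i)$ vanishes on $\prod_{i\ge n}k$ for some $n$. Thus the sequence $(0,\dots,0,e_n,e_{n+1},\dots)$ comes from a point of $E\otimes_kV$. But the entries of any such sequence span a finite-dimensional subspace of $E$. This is a contradiction. ∎

## 7. Proof of Theorem C

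Call $f\colon Y\to X$ *$\Lambda$-smooth* if $f^!\Lambda$ is invertible and the natural map $\mathrm{pr}_1^*f^!\Lambda\to\mathrm{pr}_2^!\Lambda$ on $Y\times_XY$ is an isomorphism. We use two formal facts about six-functor formalisms satisfying v-descent.

**(G1)** ([M, 7.7, 7.8, 8.6]; [HM, §§4.4–4.5].) If $f$ is $\Lambda$-smooth, then $f^!\Lambda\otimes_\Lambda f^*\simeq f^!$, and $f^!\Lambda$ commutes with every base change. Being $\Lambda$-smooth is v-local on the target and local on the source for open covers.

**(G2)** ([HM, 4.7.1, 4.7.4].) An fdcs map $g$ is a $\Lambda$-cover in each of two cases:

- $g$ is $\Lambda$-smooth and $g^*$ is conservative;
- $g$ is proper and $g_*\Lambda$ is descendable, meaning that the thick tensor ideal it generates contains $\Lambda$.

**Part 1.** Assume first that $X$ is bounded and that $f$ is quasicompact, compactifiable and of finite $\dim.\mathrm{trg}$. Then $Y$ is bounded. Write $f=\bar fj$, with $j$ a quasicompact open immersion and $\bar f\in\mathcal P$.

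By [M, 8.5], the sheaf $\omega=f^!R$ of Mann's formalism is invertible and compatible with base change. Moreover, $f_!(-\otimes\omega)$ is left adjoint to $f^*$ on $\mathcal D_{\rm nuc}(-,R)$. Define
$$L\colon\mathrm{Sol}(Y)\to\mathrm{Sol}(X),\qquad LM=\bar f_*j_!(M\otimes\omega).$$
This functor is bicontinuous by Lemmas 2.2 and 2.3. We extend the adjunction to all $\omega_1$-solid sheaves; compare [FS, VII.3.5] and [M, 8.10].

*$L$ is left adjoint to $f^*$.* This holds on étale torsion complexes. There $f^*$ preserves colimits, so $L$ preserves compact objects. Thus $L$ and $f^*$ restrict to an adjunction on $\mathrm{Cons}$. By Lemma 2.1, its unit, counit and triangle identities extend to $\mathrm{Sol}$. In particular, $L$ preserves compact objects of $\mathrm{Sol}$.

*The projection map $K\otimes LM\to L(f^*K\otimes M)$ is always invertible.* For constructible $K$ and $M$ this is the étale projection formula. For constructible $K$, both sides are bicontinuous in $M$, so the claim holds for all $M$. For compact $M$, the object $LM$ is compact, so both sides are bicontinuous in $K$, and the claim holds for all $K$. The general case follows by taking colimits in $M$.

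*Passage to $\Lambda$-modules.* Mann's trace $LR=f_!\omega\to R$ now gives maps
$$e_K\colon Lf^*K\simeq K\otimes LR\to K.$$
The transformation $e$ agrees with the counit on $\mathrm{Cons}(X)$, hence everywhere by Lemma 2.1.

If $K$ is a $\Lambda$-module, $e_K$ is $\Lambda$-linear and induces
$$\mathrm{Hom}_\Lambda(M,f^*K)\longrightarrow\mathrm{Hom}_\Lambda(LM,K).$$
For $M=\Lambda\otimes M_0$ we have $LM=\Lambda\otimes LM_0$, and this map is the $R$-linear adjunction isomorphism. Such $M$ generate under colimits, so the map is always invertible.

On $\mathrm{Nuc}(Y,\Lambda)$ we have $L=f_!(-\otimes\omega)$ by construction. Hence the trace $e_\Lambda$ induces $\omega\otimes\Lambda\simeq f^!\Lambda$. This trace commutes with base change. Applying the same result to the base change of $f$ along $Y\to X$ shows that $f$ is $\Lambda$-smooth.

A general fdcs $\ell$-cohomologically smooth map has the above form after passing to a v-cover of the target and an open cover of the source. So it is $\Lambda$-smooth, and (G1) gives the first assertion.

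For the second assertion, let $X$ be arbitrary. The map $\Lambda\otimes LR\to L\Lambda$ is still defined, and it is invertible because it is so v-locally. So $e_\Lambda$ is defined and gives a map $\omega\otimes\Lambda\to f^!\Lambda$. This map is v-locally an isomorphism.

**Part 2.** The map $g$ is $\Lambda$-smooth by Part 1, and $g^*$ is conservative by v-descent. By (G2), $g$ is a $\Lambda$-cover.

**Part 3.** Being $\Lambda$-fine is étale local on the source. So we may assume that $G$ is profinite with $\operatorname{cd}_\ell G<\infty$. The map $g\colon *\to */G$ is proper and fdcs. By (G2) it suffices to show that $g_*\Lambda$ is descendable.

By [M, 10.3], solid sheaves on $*/G$ are solid $G$-representations, and $\Gamma(G,-)$ has cohomological dimension at most $\operatorname{cd}_\ell G+1$ on them. Let $C_\bullet\to R$ be the bar resolution, with $C_n=R_\blacksquare[G^{n+1}]$. Let $C_{\le d}$ be its brutal truncation, for some $d>\operatorname{cd}_\ell G$.

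The cone of $C_{\le d}\to R$ is $\Omega[d+1]$, with $\Omega$ in degree $0$. Since $H^{d+1}(G,\Omega)=0$, the object $R$ is a retract of $C_{\le d}$.

Now apply $\underline{\mathrm{Hom}}_R(-,\Lambda)$. It sends $C_n$ to $g_{n*}\Lambda=(g_*\Lambda)^{\otimes_\Lambda(n+1)}$, where $g_\bullet$ is the Čech nerve of $g$. So $\Lambda$ lies in the thick subcategory generated by these tensor powers, and $g_*\Lambda$ is descendable. ∎
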